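\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\e}{\mathrm{e}}

\title{Joint limit laws for the continued fractions of $x$ and $h(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial quotients of almost every real number follow the Gauss--Kuzmin law. We determine the joint statistics of the partial quotients of $h_1(x),\ldots,h_d(x)$, where the $h_i$ are $C^2$ functions of one variable with almost everywhere non-zero derivative. For almost every $x$ these expansions are jointly normal, unless two of them have a common tail. This applies for instance to $x$, $2x$, $\sqrt2\,x$ and $x^2$. If no two of the numbers are related by a rational M\"obius transformation, the fluctuations of the denominators and of the digit frequencies converge to independent Brownian motions. Both results rest on a pointwise equidistribution theorem for pairs of geodesics on the modular surface, which we deduce from Ratner's classification of joinings.
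\end{abstract}

\maketitle

\section{Introduction}

The continued fraction expansion $y=[a_0;a_1,a_2,\ldots]$ of an irrational number is generated by the Gauss map $T$. We write $T^ny=[0;a_{n+1},a_{n+2},\ldots]$ for $n\geq0$, and denote the convergents by $p_n/q_n$, with $q_n=q_n(y)$. The number $y$ is \emph{normal} if the sequence $T^ny$ is equidistributed in $(0,1)$ with respect to the Gauss measure $d\mu(z)=dz/((1+z)\log2)$. Almost every $y$ is normal and satisfies L\'evy's law
\begin{equation}\label{levy}
\lim_{n\to\infty}\frac{\log q_n(y)}{n}=\beta:=\frac{\pi^2}{12\log 2}.
\end{equation}
If $y$ is random with an absolutely continuous distribution, then $(\log q_n-\beta n)/\sqrt n$ has a Gaussian limit of variance $\sigma^2>0$; see \cite{Ibragimov,PS} and the monograph \cite{IK}.

Much less is known about the relation between the expansions of several numbers. We call $y_1,\ldots,y_d$ \emph{jointly normal} if the sequence
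\begin{equation}\label{jn}
(T^ny_1,\ldots,T^ny_d),\qquad n=0,1,2,\ldots,
\end{equation}
is equidistributed with respect to $\mu^{\otimes d}$. This means that blocks of partial quotients, read at the same position in the $d$ expansions, are statistically independent. Almost every point of $\R^d$ has this property, because $T$ is mixing. The problem studied here is to decide what happens on a curve, that is, when $y_i=h_i(x)$ for a single parameter $x$.

Let us call two numbers \emph{equivalent} if they lie in the same $\PGL(2,\Z)$-orbit, and \emph{commensurable} if they lie in the same $\PGL(2,\Q)$-orbit. By Serret's theorem, two irrationals are equivalent precisely when their expansions have a common tail, and then they are not jointly normal. One might expect commensurability to be an obstruction as well. In an integer base, $x$ and $\alpha x$ are jointly normal for almost all $x$ if and only if $\alpha$ is irrational. Moreover, the continued fraction of $2x$ is computed from that of $x$ by a finite automaton \cite{Raney}, and such operations preserve normality \cite{Vandehey}.

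The decimal and continued fraction expansions of one number have been compared by Lochs \cite{Lochs} and Faivre \cite{Faivre}, and their joint normality was proved by Bergelson and Son \cite{BS}. In that setting the two expansions locate the number at different exponential rates, whereas here the rates agree, by \eqref{levy}. If $h$ is a M\"obius transformation outside $\PGL(2,\Q)$, the equidistribution theorems of Shah \cite{Shah} and Shi \cite{Shi} imply that the partial quotients of $x$ and $h(x)$ are independent when they are matched by the size of the denominators. This is not the matching in \eqref{jn}, and these theorems give no information on fluctuations. As far as we know, the problem has not been solved for any of the pairs $(x,2x)$, $(x,\sqrt2\,x)$, $(x,x^2)$.

We will show that, on any $C^2$ curve and for almost every $x$, Serret's obstruction is the only one (Theorem \ref{thm:normal} in Section \ref{sec:normal}). If the numbers $h_i(x)$ are pairwise incommensurable, we prove in addition that
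\begin{equation}\label{cltintro}
\bigg(\frac{\log q_n(h_1(x))-\beta n}{\sigma\sqrt n},\ldots,\frac{\log q_n(h_d(x))-\beta n}{\sigma\sqrt n}\bigg)
\end{equation}
converges in distribution to a standard Gaussian vector; Theorem \ref{thm:clt} in Section \ref{sec:clt} is the corresponding invariance principle. These results are metric. They say nothing about individual numbers, and we obtain no rate of convergence.

The reason why $x$ and $2x$ are jointly normal is that their $n$th denominators drift apart (Section \ref{sec:sep}). The main ingredient for all other pairs is an equidistribution theorem for two geodesics whose endpoints are $x$ and $h(x)$. We prove it in Section \ref{sec:generic}, using Ratner's description of the joinings of the horocycle flow \cite{Ratner83}.

\section{Joint normality}\label{sec:normal}

We say that a function $h$ on an open interval is \emph{admissible} if it is $C^2$ and $h'\neq0$ almost everywhere. The functions in any one statement are defined on the same interval.

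\begin{thm}\label{thm:normal}
Let $h_1,\ldots,h_d$ be admissible. For Lebesgue almost every $x$, the numbers $h_1(x),\ldots,h_d(x)$ are jointly normal if and only if no two of them are equivalent.
\end{thm}

If the $h_i$ are analytic, then $h_i(x)$ and $h_j(x)$ are inequivalent for almost all $x$ unless $h_j=\gamma\circ h_i$ identically for some $\gamma\in\PGL(2,\Z)$. Thus, for example,
\[
x,\quad 2x,\quad x+\tfrac12,\quad \sqrt2\,x,\quad x^2,\quad \e^x
\]
are jointly normal for almost every $x$. We will derive Theorem \ref{thm:normal} from the following statement, which is proved in Section \ref{sec:sep}.

\begin{thm}\label{thm:sep}
Let $h_1,h_2$ be admissible. For almost every $x$ such that $h_1(x)$ and $h_2(x)$ are inequivalent, and for every $L>0$, the set
\[
\big\{n : |\log q_n(h_1(x))-\log q_n(h_2(x))|\leq L\big\}
\]
has density zero.
\end{thm}

The set on which none of the $h_i'$ vanishes is open and has full measure. In all proofs we may therefore restrict $x$ to a compact interval $I$ in this set. We write $\PP$ and $\EE$ for normalized Lebesgue measure on $I$ and its expectation. Implied constants may depend on $I$ and on the functions involved.

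Let us collect three standard facts. The numbers which share the partial quotients $a_0,\ldots,a_n$ with $y$ fill an open interval $I_n(y)$, the cylinder of rank $n$. We have
\begin{equation}\label{cyl}
q_{n+2}\geq 2q_n,\qquad \frac1{2q_n^2}\leq |I_n(y)|\leq\frac1{q_n^2},\qquad
\operatorname{dist}(y,\partial I_n(y))\geq\frac{1}{2q_{n+2}^2}.
\end{equation}
The last bound holds because the endpoints of $I_n(y)$ are rationals with denominator at most $q_{n+1}$.

Next, let $C\subset h(I)$ be a cylinder of rank $n$. Conditionally on $h(x)\in C$, the variable $z=T^nh(x)$ has a density proportional to
\[
\Big|(h^{-1})'\Big(\frac{p_n+p_{n-1}z}{q_n+q_{n-1}z}\Big)\Big|\,(q_n+q_{n-1}z)^{-2}.
\]
The $C^1$ norm of this density is bounded uniformly in $C$. By the Gauss--Kuzmin--L\'evy theorem \cite[Ch.~2]{IK} there is thus a constant $\theta<1$ such that
\begin{equation}\label{kuzmin}
\EE\big[f(T^{n+j}h(x))\,\big|\,h(x)\in C\big]=\int f\,d\mu+O\big(\theta^j\|f\|_{1}\big)
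\end{equation}
for all $f\in L^1(0,1)$ and $j\geq0$.

Finally, we use the strong law of large numbers for weakly correlated variables: for any $\delta>0$,
\begin{equation}\label{slln}
|\EE Z_kZ_l|\ll \e^{-\delta|k-l|}\ \text{ for all } k,l
\quad\Longrightarrow\quad
\frac1K\sum_{k<K}Z_k\to0\ \text{ almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Equivalent numbers are not jointly normal, so only the converse needs proof. Let $S\subset\{1,\ldots,d\}$ be non-empty. For $i\in S$ let $\varphi_i$ be the indicator function of a cylinder in $(0,1)$ of rank at most $r$, minus its $\mu$-mean; here $r\geq1$. By multilinearity it suffices to show that
\begin{equation}\label{prodavg}
\frac1K\sum_{n<K}\prod_{i\in S}\varphi_i(T^nh_i(x))\to0
\end{equation}
for almost every $x$ at which the $h_i(x)$ are pairwise inequivalent.

Fix $\ell\geq1$ and put $J_{i,n}(x)=\{x'\in I: h_i(x')\in I_n(h_i(x))\}$. For $i\in S$ and $n\geq\ell$, let $E_{i,n}$ be the set of $x$ such that
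\[
I_{n-\ell}(h_i(x))\subset h_i(I)\qquad\text{and}\qquad J_{i,n-\ell}(x)\subset J_{j,n+r}(x)\quad\text{for all } j\in S\setminus\{i\}.
\]
For fixed $n$ these sets are disjoint. Indeed, $x\in E_{i,n}\cap E_{j,n}$ would give $J_{i,n-\ell}(x)\subset J_{j,n-\ell}(x)\subset J_{i,n+r}(x)$, which is impossible.

By \eqref{cyl} there is a constant $C_1$ such that an interior point $x$ of $I$ belongs to $E_{i,n}$ as soon as $n$ is large and
\begin{equation}\label{finest}
q_{n-\ell}(h_i(x))\geq C_1\,q_{n+r+2}(h_j(x))\qquad\text{for all } j\in S\setminus\{i\}.
\end{equation}
For a number satisfying \eqref{levy}, the sequence $\log(q_{n+r+2}/q_{n-\ell})$ has bounded averages, and hence exceeds $L$ only on a set of upper density $O_{\ell,r}(1/L)$. Together with Theorem \ref{thm:sep} this shows that, for $n$ in a set of density one, \eqref{finest} holds for the index $i\in S$ with the largest $q_n(h_i(x))$. The average in \eqref{prodavg} therefore equals
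\[
\sum_{i\in S}\frac1K\sum_{\ell\leq n<K}G_{i,n}(x)\,\varphi_i(T^nh_i(x))+o(1),
\qquad
G_{i,n}=1_{E_{i,n}}\prod_{j\in S\setminus\{i\}}\varphi_j(T^nh_j).
\]

The function $G_{i,n}$ is constant on each interval $J_{i,n-\ell}(x)$. Let $Z_n$ be $G_{i,n}\,\varphi_i(T^nh_i)$ minus its conditional expectation with respect to the partition into these intervals. By \eqref{kuzmin} that conditional expectation is $O(\theta^\ell)$. The $Z_n$ are bounded, and $Z_n$ is determined by the cylinder of rank $n+r$ containing $h_i(x)$. Hence $\EE Z_nZ_{n'}=0$ for $n'\geq n+r+\ell$. By \eqref{slln}, the upper limit of the modulus of the average in \eqref{prodavg} is $O(\theta^\ell)$. We conclude by letting $\ell\to\infty$.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

We now consider statistics of the form
\begin{equation}\label{Wdef}
W_n(y)=c\log q_n(y)+\sum_{j=0}^{n-1}\varphi(T^jy),\qquad c\beta+\int\varphi\,d\mu=0,
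\end{equation}
where $c\in\R$ and $\varphi$ is a bounded real function which depends on finitely many partial quotients. The choice $c=1$, $\varphi=-\beta$ gives the variables in \eqref{cltintro}, and $c=0$ gives the centered frequencies of blocks of digits. For random $y$ with an absolutely continuous distribution, $W_n(y)/\sqrt n$ has a Gaussian limit, whose variance we denote by $\sigma(W)^2$.

\begin{thm}\label{thm:clt}
Let $h_1,\ldots,h_d$ be admissible, and assume that $h_1(x),\ldots,h_d(x)$ are pairwise incommensurable for almost every $x$. Let $W^{(1)},\ldots,W^{(d)}$ be of the form \eqref{Wdef}, and let $x$ be random with an absolutely continuous distribution. Then, as $n\to\infty$, the process
\[
u\mapsto n^{-1/2}\Big(W^{(1)}_{\lfloor un\rfloor}(h_1(x)),\ldots,W^{(d)}_{\lfloor un\rfloor}(h_d(x))\Big),\qquad 0\leq u\leq1,
\]
converges in distribution to $\big(\sigma(W^{(1)})B_1,\ldots,\sigma(W^{(d)})B_d\big)$, where $B_1,\ldots,B_d$ are independent standard Brownian motions.
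\end{thm}

It is convenient to measure time by the size of the denominators. For $t\geq0$ set
\[
N(y,t)=\#\{j\geq0: q_j(y)<\e^t\},\qquad V(y,t)=ct+\sum_{j<N(y,t)}\varphi(T^jy).
\]
By \eqref{cyl}, both $N(y,t)$ and $V(y,t)$ change by $O(1+|t-t'|)$ when $t$ is replaced by $t'$. Furthermore
\begin{equation}\label{WV}
W_n(y)=V(y,\log q_n(y))+O(1).
\end{equation}
If $|y-y'|\ll\e^{-2t}$, then \eqref{cyl} shows that $y'$ shares the first $N(y,t)-O(1)$ partial quotients of $y$, and vice versa. Hence
\begin{equation}\label{localconst}
V(y,t)=V(y',t)+O(1)\qquad\text{whenever } |y-y'|\ll\e^{-2t}.
\end{equation}

Each expansion comes with its own filtration by cylinders. The following lemma replaces these by one filtration which serves all of them. It combines Gordin's martingale approximation \cite{Gordin} with the passage to dyadic martingales familiar from Makarov's work \cite{Makarov}. Let $\scrD_k$ be the partition of $I$ into $2^k$ intervals of equal length, and put $\tau=\frac12\log2$ and $t_k=k\tau$, so that $2^{-k}=\e^{-2t_k}$.

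\begin{lem}\label{lem:mart}
Let $h$ be $C^2$ with $h'\neq0$ on $I$. There is a martingale $(M_k)$ with respect to $(\scrD_k)$ such that $\|M_k-V(h(\cdot),t_k)\|_4\ll1$.
\end{lem}

\begin{proof}
Put $f(z)=\varphi(z)-c\log z$ and $S_n(x)=\sum_{j<n}f(T^jh(x))$. Then $\int f\,d\mu=0$. Since $\prod_{j<n}T^jy=(q_n+q_{n-1}T^ny)^{-1}$, we have $S_n(x)=W_n(h(x))+O(1)$.

Fix $k$. For $x\in J\in\scrD_k$ let $R=R(x)$ be the least integer with $I_R(h(x))\subset h(J)$, and put $\rho(x)=\log q_R(h(x))-t_k$. By \eqref{cyl} we have $\rho\geq-O(1)$. We claim that
\begin{equation}\label{rhotail}
\PP(\rho>2\ell)\ll\e^{-\ell}\qquad(\ell\geq1).
\end{equation}
Suppose that $\rho(x)>2\ell$. If some denominator $q_j$ of $h(x)$ lies in $[\e^{t_k+\ell},\e^{t_k+2\ell}]$, then $j<R$. In this case $x$ is within $O(2^{-k}\e^{-2\ell})$ of an endpoint of $J$, which has probability $O(\e^{-2\ell})$. Otherwise $|h(x)-p/q|<q^{-1}\e^{-t_k-2\ell}$ for some fraction with $q<\e^{t_k+\ell}$, which has probability $O(\e^{-\ell})$. This proves \eqref{rhotail}.

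Now write
\[
S_n=S_{\min(n,R)}+\sum_{R\leq j<n}f(T^jh).
\]
The first term is $O(1+t_k+|\rho|)$, uniformly in $n$. Up to a null set, $h(J)$ is the disjoint union of the cylinders $I_R$. On each of these, the conditional expectation of $f(T^jh)$ is $O(\theta^{j-R})$ for $j\geq R$, by \eqref{kuzmin}. It follows that the limit
\[
M_k:=\lim_{n\to\infty}\EE[S_n\,|\,\scrD_k]=\EE[S_R\,|\,\scrD_k]+O(1)
\]
exists. By its definition, $(M_k)$ is a martingale. For $x,x'\in J$, \eqref{WV} and \eqref{localconst} give $S_{R(x')}(x')=V(h(x),t_k)+O(1+|\rho(x')|)$. Hence
\[
|M_k-V(h(\cdot),t_k)|\ll1+\EE\big[\,|\rho|\,\big|\,\scrD_k\big],
\]
and the lemma follows from \eqref{rhotail}.
\end{proof}

To find the covariances of these martingales we pass to lattices. Let $G=\SL(2,\R)$ and $\Gamma=\SL(2,\Z)$. We identify $X=\Gamma\backslash G$ with the space of planar lattices of covolume one via $\Gamma g\mapsto\Z^2g$, and denote its invariant probability measure by $\mu_X$. Set
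\[
U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
A(t)=\begin{pmatrix}\e^{-t}&0\\0&\e^{t}\end{pmatrix},
\]
\[
\Lambda(y,t)=\Z^2U(y)A(t)=\big\{(\e^{-t}q,\ \e^t(qy-p)):p,q\in\Z\big\}.
\]
A curve $(z_t)_{t\geq0}$ is \emph{generic} for a probability measure $\nu$ if $S^{-1}\int_0^S\psi(z_t)\,dt\to\int\psi\,d\nu$ for all bounded continuous $\psi$. The same then holds for bounded $\psi$ which are continuous $\nu$-almost everywhere.

Almost every $g\in G$ has the form $U(y)b$ with $b$ lower triangular, and $A(-t)bA(t)$ tends to a diagonal matrix as $t\to\infty$. Ergodicity of the geodesic flow and Birkhoff's theorem therefore show that $\Lambda(y,t)$ is generic for $\mu_X$ for almost every $y$. The same argument gives the convergence of the time averages of any given integrable, uniformly continuous function, and it applies to subgroups of finite index in $\Gamma$.

Call a basis $(v,v')$ of $\Lambda\in X$ \emph{reduced} if $0<v_1<v_1'$ and $0<-v_2'/v_2<1$. For $w>0$ define
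\begin{equation}\label{Fdef}
F_w(\Lambda)=cw+\sum_{\substack{(v,v')\text{ reduced}\\ 1\leq v_1'<\e^w}}\varphi(-v_2'/v_2).
\end{equation}
The reduced bases of $\Lambda(y,t)$ correspond to the pairs of consecutive convergents $p_{n-1}/q_{n-1}$, $p_n/q_n$ with $q_n\geq2$ (cf.~\cite[Thm.~172]{HW}), and for such a basis $-v_2'/v_2=T^ny$. Thus
\begin{equation}\label{VF}
V(y,t+w)-V(y,t)=F_w(\Lambda(y,t))\qquad(t>0).
\end{equation}
A reduced basis satisfies $v_1|v_2'|+v_1'|v_2|=1$, so all vectors occurring in \eqref{Fdef} lie in a fixed compact set. Hence $F_w$ is constant near $\mu_X$-almost every lattice. By \eqref{VF} it is $O(1+w)$ along the curves $\Lambda(y,t)$, and therefore almost everywhere. Since $V(y,t)=o(t)$ for almost all $y$, \eqref{VF} also gives
\begin{equation}\label{meanzero}
\int_XF_w\,d\mu_X=0.
\end{equation}
We write $V^{(i)}$ and $F_w^{(i)}$ for the functions attached to $W^{(i)}$.

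\begin{lem}\label{lem:clt}
Let $h_1,\ldots,h_d$ be admissible. Suppose that for all $i,j$ there are a number $s_{ij}$ and a probability measure $\nu_{ij}$ on $X^2$ such that the curve
\[
\big(\Lambda(h_i(x),t),\ \Lambda(h_j(x),t+s_{ij})\big)
\]
is generic for $\nu_{ij}$ for almost every $x$. Then the limits
\begin{equation}\label{Sigma}
\Sigma_{ij}=\lim_{\substack{w\to\infty\\ w\in\tau\Z}}\frac1w\int_{X^2}F_w^{(i)}(\Lambda)\,F_w^{(j)}(\Lambda')\,d\nu_{ij}(\Lambda,\Lambda')
\end{equation}
exist. If $x$ has an absolutely continuous distribution, the process $u\mapsto S^{-1/2}\big(V^{(i)}(h_i(x),uS)\big)_{i\leq d}$ converges in distribution, as $S\to\infty$, to Brownian motion with covariance matrix $\Sigma$.
\end{lem}

For $i=j$ the hypothesis always holds, with $s_{ii}=0$ and $\nu_{ii}$ the image of $\mu_X$ on the diagonal.

\begin{proof}
The distribution of $x$ can be approximated in total variation by convex combinations of uniform distributions on intervals $I$ as above. We may thus assume that it is $\PP$. Let $M^{(i)}$ be the martingales from Lemma \ref{lem:mart}. Their increments $\xi_k^{(i)}=M^{(i)}_{k+1}-M^{(i)}_k$ are bounded in $L^4$. Fix $i,j$ and put $Q_K=K^{-1}\sum_{k<K}\xi^{(i)}_k\xi^{(j)}_k$.

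For fixed $l\geq1$, the products $\xi^{(i)}_k\xi^{(j)}_{k+l}$ ($k\geq0$) are orthogonal and bounded in $L^2$, and likewise with $i,j$ exchanged. For each fixed integer $b\geq1$ we therefore have
\[
Q_K-\frac1{bK}\sum_{k<K}\big(M^{(i)}_{k+b}-M^{(i)}_k\big)\big(M^{(j)}_{k+b}-M^{(j)}_k\big)\to0\qquad\text{in }L^2.
\]
The two factors in the sum are $O(\sqrt b)$ in $L^2$. For large $k$ and $t\in[t_k,t_{k+1}]$, Lemma \ref{lem:mart} and \eqref{VF} show that they differ by $O(1)$ in $L^2$ from
\[
F^{(i)}_{b\tau}(\Lambda(h_i(x),t))\qquad\text{and}\qquad F^{(j)}_{b\tau}(\Lambda(h_j(x),t+s_{ij})),
\]
respectively. We average over $t$, and use the hypothesis and bounded convergence. This gives
\[
\limsup_{K\to\infty}\ \Big\|Q_K-\frac1b\int F^{(i)}_{b\tau}\otimes F^{(j)}_{b\tau}\,d\nu_{ij}\Big\|_1\ll b^{-1/2}.
\]
Hence the limit \eqref{Sigma} exists, and $Q_K\to\tau\Sigma_{ij}$ in $L^1$.

The $L^4$ bounds show that $\max_{k\leq K}|\xi^{(i)}_k|$ and $\max_{k\leq K}|M^{(i)}_k-V^{(i)}(h_i(\cdot),t_k)|$ have expectation $O(K^{1/4})$. The lemma now follows from the martingale invariance principle \cite[Thm.~7.1.4]{EK}: a sequence of vector-valued martingales starting at zero converges to Brownian motion with covariance $\Sigma$ if their largest jumps tend to zero in mean and their quadratic covariations at each time $u$ tend to $u\Sigma$ in probability.
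\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Theorem \ref{thm:generic} below, Lemma \ref{lem:clt} applies with $\nu_{ij}=\mu_X\otimes\mu_X$ for $i\neq j$. In view of \eqref{meanzero} the matrix $\Sigma$ is diagonal. By \eqref{levy} we have, almost surely, $n^{-1}\log q_{\lfloor un\rfloor}(h_i(x))\to\beta u$ uniformly for $u\in[0,1]$. Since the limit in Lemma \ref{lem:clt} has continuous paths, \eqref{WV} shows that the process in the theorem converges to Brownian motion with covariance $\beta\Sigma$. In particular $\beta\Sigma_{ii}=\sigma(W^{(i)})^2$.
\end{proof}

\section{Separation of the denominators}\label{sec:sep}

In this section we take $c=1$ and $\varphi=-\beta$, so that $V(y,t)=t-\beta N(y,t)$.

For an integer $m\geq2$ let $D_m=A(-\frac12\log m)$ and $\Gamma_m=\Gamma\cap D_m^{-1}\Gamma D_m$. We denote by $\nu_m$ the image of the invariant probability measure on $\Gamma_m\backslash G$ under $g\mapsto(\Gamma g,\Gamma D_mg)$. Since $D_mU(y)=U(my)D_m$, we see that
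\begin{equation}\label{heckegeneric}
\big(\Lambda(y,t),\ \Lambda(my,t-\tfrac12\log m)\big)\quad\text{is generic for $\nu_m$, for almost every $y$.}
\end{equation}
We have $\int F\otimes F\,d\nu_m=\langle T_mF,F\rangle$, where $T_m$ is the Hecke operator which averages over the rescaled sublattices with cyclic quotient of order $m$. The norm $\kappa_m$ of $T_m$ on the functions of mean zero in $L^2(X)$ satisfies
\begin{equation}\label{gap}
\kappa_m<1.
\end{equation}
This is a consequence of any non-trivial bound towards the Ramanujan conjecture; cf.~\cite{COU}.

\begin{lem}\label{lem:spread}
Let $\nu=\mu_X\otimes\mu_X$, or $\nu=\nu_m$ with $m\geq2$. For every $L>0$,
\[
\lim_{w\to\infty}\nu\big(\{(\Lambda,\Lambda'):|F_w(\Lambda)-F_w(\Lambda')|\leq L\}\big)=0.
\]
\end{lem}

\begin{proof}
Let $\Lambda=\Z^2U(y)b$ with $y$ irrational and $b$ lower triangular. Its vectors are
\[
\big(\alpha q+\alpha'(qy-p),\ \alpha^{-1}(qy-p)\big),\qquad p,q\in\Z,
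\]
where we may assume $\alpha>0$. In a reduced basis we have $|v_2'|<|v_2|\leq1/v_1'$, so both values of $|qy-p|$ are small when $v_1'$ is large. Apart from finitely many exceptions, the reduced bases of $\Lambda$ with $v_1'\geq1$ therefore come from the same pairs of integer vectors as those of $\Lambda(y,0)$. Hence
\begin{equation}\label{transfer}
F_w(\Z^2U(y)b)=V(y,w)+O_{y,b}(1),
\end{equation}
uniformly in $w$.

Suppose $\nu=\mu_X\otimes\mu_X$. By \eqref{transfer}, $F_w(\Lambda)-F_w(\Lambda')$ differs by an almost surely bounded amount from $V(y,w)-V(y',w)$, where $y,y'$ are independent and have absolutely continuous distributions. By Lemma \ref{lem:clt} with $d=1$, this difference, divided by $\sqrt w$, has a Gaussian limit of variance $2\sigma^2/\beta>0$.

If $\nu=\nu_m$, we are led in the same way to $V(y,w)-V(my,w)$, where $y$ has an absolutely continuous distribution. By \eqref{heckegeneric}, Lemma \ref{lem:clt} applies to the two functions $y$ and $my$. We have $\Sigma_{11}=\Sigma_{22}=\sigma^2/\beta$, and \eqref{meanzero}, \eqref{Sigma} and \eqref{gap} give $\Sigma_{12}\leq\kappa_m\Sigma_{11}$. The limit is again Gaussian, now with variance at least $2(1-\kappa_m)\sigma^2/\beta>0$. In both cases the limit has no atom at zero, which proves the lemma.
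\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let us say that $y_1,y_2$ are \emph{separated} if, for every $L$, the set of $t\geq0$ with $|N(y_1,t)-N(y_2,t)|\leq L$ has density zero.

We first show that $y_1,y_2$ are separated if, for some $s\in\R$, the curve $(\Lambda(y_1,t),\Lambda(y_2,t+s))$ is generic for one of the measures $\nu$ in Lemma \ref{lem:spread}. Let $E$ be the set of $t>|s|$ with $|V(y_1,t)-V(y_2,t+s)|\leq L$, and let $\delta$ be its upper density. By \eqref{VF}, the upper density of $E\cap(E-w)$ is at most
\[
\pi(w):=\nu\big(\{|F_w(\Lambda)-F_w(\Lambda')|\leq2L\}\big).
\]
The sets $E_j=E-jw$, $0\leq j<K$, satisfy $\sum_j1_{E_j}\leq1+\sum_{i\neq j}1_{E_i\cap E_j}$. Hence $K\delta\leq1+K^2\sup_{w'\geq w}\pi(w')$. Letting $w\to\infty$ and then $K\to\infty$ gives $\delta=0$, as required.

Now put $y_i=h_i(x)$. For almost every $x$ at which $y_1,y_2$ are incommensurable, they are separated by Theorem \ref{thm:generic}. Suppose they are commensurable but inequivalent. By the elementary divisor theorem there are an integer $m\geq2$ and a number $y$ equivalent to $y_1$ such that $my$ is equivalent to $y_2$. There are only countably many possible $m$ and $y$. Outside a null set of $x$, \eqref{heckegeneric} thus applies, and $y,my$ are separated. Equivalent numbers have a common tail, so their counting functions $N(\cdot,t)$ differ by a bounded amount. Hence $y_1,y_2$ are separated in this case too.

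Finally, suppose that $|\log q_n(y_1)-\log q_n(y_2)|\leq L$. Then $|N(y_1,t)-N(y_2,t)|\ll1+L$ for all $t$ in the unit interval starting at $\log q_n(y_1)$. These intervals have bounded overlap by \eqref{cyl}, and $\log q_n(y_1)\ll n$ by \eqref{levy}. The set of such $n$ therefore has density zero.
\end{proof}

\section{Generic pairs of geodesics}\label{sec:generic}

It remains to establish the equidistribution theorem used above. When $h_2\circ h_1^{-1}$ is a M\"obius transformation, it is a special case of Shi's theorem \cite{Shi}.

\begin{thm}\label{thm:generic}
Let $h_1,h_2$ be admissible. For almost every $x$ such that $h_1(x)$ and $h_2(x)$ are incommensurable, the curve $\big(\Lambda(h_1(x),t),\Lambda(h_2(x),t)\big)$ is generic for $\mu_X\otimes\mu_X$.
\end{thm}

After a change of variable we may assume that $h_1(x)=x$, and we write $h=h_2$. Since $\Lambda(-y,t)$ is the mirror image of $\Lambda(y,t)$, we may also assume that $h'>0$ on $I$. A time shift in the second factor preserves $\mu_X\otimes\mu_X$. It is therefore enough to consider
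\[
z_t(x)=\big(\Gamma U(x)A(t),\ \Gamma B(x)A(t)\big),\qquad B(x)=U(h(x))\,A\big(-\tfrac12\log h'(x)\big).
\]
For almost every $x$ both coordinates of $z_t(x)$ are generic for $\mu_X$. The measures $S^{-1}\int_0^S\delta_{z_t(x)}\,dt$ are then tight. We call their limit points, as $S\to\infty$, the \emph{limit measures} of $x$. They have both marginals equal to $\mu_X$, and they are invariant under $A(t)$, where $G$ acts diagonally on $X^2$ from the right.

The next lemma follows an argument of Chaika and Eskin \cite{CE}, which was adapted to curves in \cite{FSU}.

\begin{lem}\label{lem:inv}
For almost every $x$, all limit measures of $x$ are invariant under $U(s)$, $s\in\R$.
\end{lem}

\begin{proof}
Give $X^2$ the metric induced by a left-invariant metric on $G^2$. By Taylor's formula, for bounded $s$ the distance between $z_t(x+\e^{-2t}s)$ and $z_t(x)U(s)$ is $O(|s|\e^{-2t})$. Fix $s$ and $\psi\in C_c^\infty(X^2)$, and put
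\[
\zeta_t(x)=\psi(z_t(x)U(s))-\psi(z_t(x)).
\]
This function of $x$ has Lipschitz constant $O(\e^{2t})$. Except within $O(\e^{-2t})$ of the endpoints of $I$, it equals $\psi(z_t(x+\e^{-2t}s))-\psi(z_t(x))+O(\e^{-2t})$.

Let $t'\geq t\geq0$, and divide $I$ into intervals of length comparable to $\e^{-t-t'}$. On each of them $\zeta_t$ varies by $O(\e^{t-t'})$, and $\zeta_{t'}$ has mean value $O(\e^{t-t'})$. Thus $\EE\,\zeta_t\zeta_{t'}=O(\e^{t-t'})$. By \eqref{slln}, applied to $Z_k=\int_k^{k+1}\zeta_t\,dt$, the time averages of $\zeta_t(x)$ tend to zero for almost every $x$. It remains to let $\psi$ and $s$ run through countable dense sets.
\end{proof}

Let $\Omega$ be the countable set of matrices in $G$ which are proportional to a rational matrix; this is the commensurator of $\Gamma$. For $\omega\in\Omega$ the double coset $\Gamma\omega\Gamma$ is closed and discrete. Hence
\[
\Delta(\omega)=\{(\Gamma g,\Gamma\omega g):g\in G\}
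\]
is a closed subset of $X^2$. We show that $z_t(x)$ avoids these sets, by a sublevel estimate in the spirit of Dani and Margulis \cite{DM}.

\begin{lem}\label{lem:avoid}
Let $\omega\in\Omega$. For almost every $x$ such that $x$ and $h(x)$ are incommensurable, every limit measure $\nu$ of $x$ satisfies $\nu(\Delta(\omega))=0$.
\end{lem}

\begin{proof}
For $\varepsilon>0$ let $\Delta_\varepsilon$ be the set of $(\Gamma g_1,\Gamma g_2)$ such that, for some $\gamma\in\Gamma\omega\Gamma$, all entries of $g_2^{-1}\gamma g_1-1$ have modulus less than $\varepsilon$. This is an open neighborhood of $\Delta(\omega)$. For $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)$ put
\[
P_\gamma(x)=\gamma_1x+\gamma_2-h(x)(\gamma_3x+\gamma_4).
\]
At the point $z_t(x)$, the matrix $g_2^{-1}\gamma g_1$ equals
\begin{equation}\label{Rmatrix}
R_t(\gamma,x)=
\begin{pmatrix}
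(\gamma_1-\gamma_3h(x))/\sqrt{h'(x)} & \e^{2t}P_\gamma(x)/\sqrt{h'(x)}\\[2pt]
\e^{-2t}\gamma_3\sqrt{h'(x)} & (\gamma_3x+\gamma_4)\sqrt{h'(x)}
\end{pmatrix}.
\end{equation}

\emph{Step 1: the matrices at a given scale.}
Let $C_0=2\max_I\max(\sqrt{h'},1/\sqrt{h'})$. For $J\in\scrD_k$ let $\scrG(J)$ be the set of $\gamma\in\Gamma\omega\Gamma$ with $2^k\leq|\gamma_3|<2^{k+1}$ such that, for some $x\in J$,
\[
|\gamma_1-\gamma_3h(x)|\leq C_0,\qquad|\gamma_3x+\gamma_4|\leq C_0,\qquad|P_\gamma(x)|\leq2^{-k}.
\]
The first two quantities are then $O(1)$ throughout $J$. We have
\[
P_\gamma'=(\gamma_1-\gamma_3h)-h'\cdot(\gamma_3x+\gamma_4),\qquad
P_\gamma''=-2\gamma_3h'-h''\cdot(\gamma_3x+\gamma_4).
\]
Hence $P_\gamma=O(2^{-k})$ on $J$, and there is a constant $k_0$ such that
\begin{equation}\label{convex}
|P_\gamma''|\gg2^k\quad\text{on } J,\qquad\text{provided } k\geq k_0.
\end{equation}
In particular $R_{t_k}(\gamma,x)$ is bounded for all $\gamma\in\scrG(J)$ and $x\in J$.

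For $\Lambda\in X$ put $H(\Lambda)=\log^+(1/\lambda_1)$, where $\lambda_1$ is the length of a shortest non-zero vector. The function $H$ is integrable and uniformly continuous. We claim that
\begin{equation}\label{count}
\#\scrG(J)\ll\e^{4H(\Lambda(x,t_k))}\qquad\text{for all } x\in J.
\end{equation}
Indeed, choose a positive integer $m$ such that $\sqrt m\,\omega$ is integral, and let $g=U(x)A(t_k)$. For $\gamma,\gamma'\in\scrG(J)$, the matrix
\[
m\,R_{t_k}(\gamma,x)^{-1}R_{t_k}(\gamma',x)=g^{-1}(m\gamma^{-1}\gamma')g
\]
is bounded and maps the lattice $\Lambda(x,t_k)=\Z^2g$ into itself. This lattice has a basis of vectors of length $O(\e^H)$, and it has only $O(\e^{2H})$ vectors of length $O(\e^H)$. For fixed $\gamma$ there are thus $O(\e^{4H})$ possibilities for $\gamma'$.

\emph{Step 2: very small values of $P_\gamma$ are rare.}
For $k\geq k_0$ and $x\in J\in\scrD_k$ define
\[
\ell_k(x)=\max_{\gamma\in\scrG(J)}\log^+\frac{2^{-k}}{|P_\gamma(x)|},
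\]
with $\ell_k(x)=0$ if $\scrG(J)$ is empty. We will show that, for almost every $x$,
\begin{equation}\label{rare}
\lim_{L\to\infty}\limsup_{K\to\infty}\frac1K\sum_{k_0\leq k<K}\ell_k(x)\,1_{\{\ell_k(x)\geq L\}}=0.
\end{equation}

Let $\ell\geq1$ be an integer. By \eqref{convex}, the set $\{x\in J:\ell_k(x)\geq\ell\}$ is covered by at most $2\#\scrG(J)$ intervals of length $O(2^{-k}\e^{-\ell/2})$. Let $E_{k,\ell}$ be the union of the intervals of $\scrD_{k+\ell}$ which meet this set, taken over all $J\in\scrD_k$ with $\#\scrG(J)\leq\e^{\ell/4}$. Then $\PP(E_{k,\ell}\,|\,\scrD_k)\ll\e^{-\ell/4}$.

Let $L$ be a large integer, and suppose that $\ell=\lfloor\ell_k(x)\rfloor\geq L$. By \eqref{count}, either $x\in E_{k,\ell}$ or $\ell\leq17H(\Lambda(x,t_k))$. Consequently
\begin{equation}\label{split}
\ell_k(x)\,1_{\{\ell_k(x)\geq L\}}\ll\sum_{\ell\geq L}\ell\,1_{E_{k,\ell}}(x)+\big(H(\Lambda(x,t_k))-L/34\big)^+.
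\end{equation}
Consider the variables
\[
Z_k=\sum_{\ell\geq L}\ell\,\big(1_{E_{k,\ell}}-\PP(E_{k,\ell}\,|\,\scrD_k)\big).
\]
They are bounded in $L^2$ and satisfy $\EE[Z_k\,|\,\scrD_k]=0$. For $k'>k$, the terms of $Z_k$ with $\ell\leq k'-k$ are $\scrD_{k'}$-measurable, and the sum of the others is $O(\e^{-(k'-k)/10})$ in $L^2$. So \eqref{slln} applies. Almost surely, the averages over $k$ of the first term on the right of \eqref{split} therefore have upper limit $O(\sum_{\ell\geq L}\ell\e^{-\ell/4})$.

Since $H(\Lambda(x,t))$ is $1$-Lipschitz in $t$, Birkhoff's theorem bounds the corresponding upper limit for the second term by $\int_X(H+1-L/34)^+\,d\mu_X$. Both bounds tend to zero as $L\to\infty$, and \eqref{rare} follows.

\emph{Step 3: the time spent in $\Delta_\varepsilon$.}
Let $x$ satisfy \eqref{rare} and be incommensurable with $h(x)$. Then $P_\gamma(x)\neq0$ for all $\gamma\in\Gamma\omega\Gamma$. Given $L$, let $\varepsilon$ be sufficiently small. Suppose that $z_t(x)\in\Delta_\varepsilon$ with $t\geq0$, and choose $\gamma$ such that the matrix \eqref{Rmatrix} is within $\varepsilon$ of the identity.

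If $|\gamma_3|<2^{k_0}$, then $R_0(\gamma,x)$ is bounded, and so $\gamma$ lies in a finite set. As $\e^{2t}|P_\gamma(x)|\ll1$, this can happen only for $t$ below a bound depending on $x$.

Otherwise $2^k\leq|\gamma_3|<2^{k+1}$ for some $k\geq k_0$. The lower left entry of \eqref{Rmatrix} gives $2(t-t_k)\geq\log(1/\varepsilon)-O(1)\geq L$. The upper right entry gives $|P_\gamma(x)|\leq\e^{-2t}\leq2^{-k}$. Hence $\gamma\in\scrG(J)$ for the interval $J\in\scrD_k$ containing $x$, and $\ell_k(x)\geq2(t-t_k)\geq L$.

Apart from a bounded set, the times at which $z_t(x)\in\Delta_\varepsilon$ are thus covered by the intervals $[t_k,t_k+\ell_k(x)/2]$ with $\ell_k(x)\geq L$. By \eqref{rare}, their upper density tends to zero with $\varepsilon$. Since $\Delta_\varepsilon$ is open, this upper density is at least $\nu(\Delta_\varepsilon)\geq\nu(\Delta(\omega))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
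Let $x$ satisfy the conclusion of Lemma \ref{lem:inv}, and that of Lemma \ref{lem:avoid} for all $\omega\in\Omega$. Let $\nu$ be a limit measure of $x$. Since the horocycle flow $U(s)$ is ergodic on $(X,\mu_X)$, almost every $U$-ergodic component of $\nu$ has both marginals equal to $\mu_X$. By Ratner's theorem (\cite{Ratner83}; see also \cite{Ratner91}), such a component is either $\mu_X\otimes\mu_X$, or is supported on $\{(\Gamma g,\Gamma\omega gU(s)):g\in G\}$ for some $\omega\in\Omega$ and $s\in\R$.

For $S>0$ put
\[
\Delta(\omega,S)=\{(\Gamma g,\Gamma\omega gU(s)):g\in G,\ |s|\leq S\}.
\]
We have $\Delta(\omega,S)A(t)=\Delta(\omega,\e^{2t}S)$, so $\nu(\Delta(\omega,S))$ does not depend on $S$. As $S\to0$ these sets decrease to the closed set $\Delta(\omega)$, which has $\nu$-measure zero. Hence $\nu(\Delta(\omega,S))=0$ for all $\omega$ and $S$. Since $\Omega$ is countable, almost every ergodic component of $\nu$ is the product measure. Thus $\nu=\mu_X\otimes\mu_X$.
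\end{proof}

This also completes the proofs of Theorems \ref{thm:normal}, \ref{thm:sep} and \ref{thm:clt}.

\end{document}
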